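\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{proprs}[thm]{Properties}
\newtheorem{constr}[thm]{Construction}
\newtheorem{exmple}[thm]{Example}
\newtheorem*{exmple*}{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bJ}{\mathbb{J}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\into}{\hookrightarrow}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
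\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\per}{per}

\title{All Weights in Cohomology of Variations of Hodge Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $\bV$ be a polarizable variation of Hodge structure of weight $n$ on a smooth Zariski-open subset $U$ of a compact complex space $X$. For $X$ K\"ahler and $\bV$ quasi-unipotent at infinity, Peters and Saito identified the lowest weight part of $H^k(U,\bV)$ with the image of $IH^k(X,\bV)$. We extend this to the whole weight filtration: $W_{k+n+r}H^k(U,\bV)$ is the image of the intersection cohomology of a vector bundle over $X$, with coefficients twisted by a Jordan block of size $r+1$. The monodromy at infinity is arbitrary, and $X$ only has to be in Fujiki's class $\CC$. On any complex space these images still form a functorial, multiplicative and bimeromorphically invariant filtration. For that statement a local condition on $\bV$ at infinity suffices, whereas irreducibility of $\bV$ does not.
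\end{abstract}

\section*{Introduction}

Let $U$ be the complement of a normal crossing divisor in a compact K\"ahler manifold $X$. By Deligne's theory \cite{De71}, a class in $H^k(U)$ has weight $\le k+r$ when it is represented by forms with at most $r$ logarithmic poles. For $r=0$ this says that the class extends to $X$.

Peters and Saito \cite{PS} generalized the case $r=0$ to singular compactifications and to twisted coefficients; curves had been treated by Zucker \cite{Zu}. They take a compact K\"ahler space $X$, a smooth Zariski-open subset $U$, and a polarizable variation of Hodge structure $\bV$ of weight $n$ on $U$ which is quasi-unipotent at infinity. They prove that $IH^k(X,\bV)\to H^k(U,\bV)$ is a morphism of mixed Hodge structures with image $W_{k+n}H^k(U,\bV)$. They also prove that this image is unchanged under projective-bimeromorphic equivalence of K\"ahler compactifications.

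One may ask whether the higher weights come from intersection cohomology as well. Changing the perversity on $X$ cannot achieve this.

\begin{exmple*}
Let $X$ be a smooth curve and $j:U\into X$ the inclusion. Truncating $Rj_*\bV$ at a puncture gives only $j_!\bV$, $j_*\bV$ or $Rj_*\bV$. But a unipotent Jordan block of size $r$ in the local monodromy contributes a class of weight $1+n+r$ to the first cohomology of the punctured disk. So a single puncture may produce arbitrarily many weights.
\end{exmple*}

The example suggests testing $\bV$ against a Jordan block. Let $\bJ_r$ be the local system on $\C^*$ whose monodromy is one unipotent block of size $r+1$. Let $X$ be any compact complex space. Choose complex valued real analytic functions $f_1,\dots,f_m$ on $X$ which generate the same sheaf of ideals as the holomorphic functions vanishing on $X-U$. Such functions always exist. Put
\[
t:X\times\C^m\to\C,\qquad t(x,u)=\sum_i f_i(x)u_i .
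\]
Over $U$ the intersection cohomology of $\bV\otimes t^*\bJ_r$ reduces to the cohomology of $\bV$. So restriction gives maps
\begin{equation}\tag{$*_r$}
IH^k(X\times\C^m,\ \bV\otimes t^*\bJ_r)\longrightarrow H^k(U,\bV),\qquad r\ge0 .
\end{equation}
For $r=0$ this is the map $IH^k(X,\bV)\to H^k(U,\bV)$ of Peters and Saito.

\begin{thm*}
Let $U$ be a smooth dense Zariski-open subset of a compact irreducible complex space $X$. Let $\bV$ be a polarizable complex variation of Hodge structure of weight $n$ on $U$, with arbitrary monodromy at infinity. Denote the image of $(*_r)$ by $P_rH^k(U,\bV)$.

{\rm a)} The $P_r$ form a finite increasing filtration of $H^k(U,\bV)$, compatible with pull-backs and cup products. It does not depend on the $f_i$, and it is the same for bimeromorphically equivalent compactifications, K\"ahler or not.

{\rm b)} Suppose that $X$ is in Fujiki's class $\CC$. Then $IH^k(X,\bV)$ has a canonical pure complex Hodge structure of weight $k+n$, and $H^k(U,\bV)$ has a complex mixed Hodge structure depending only on the bimeromorphic class of $X$. The map $(*_0)$ is a morphism for these structures.

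{\rm c)} In the situation of {\rm b)} we have $W_{k+n-1}H^k(U,\bV)=0$ and
\[
W_{k+n+r}H^k(U,\bV)=P_rH^k(U,\bV)\qquad\text{for all }r\ge0 .
\]
\end{thm*}

Some comments are in order. To our knowledge the formula in c) is new for $r>0$, also for projective $X$. It involves neither a resolution nor the Hodge filtration, and $X-U$ may have any codimension. Part a) is proved in a more general form in Theorem~\ref{main1}. There $X$ need not be compact, and $\bV$ need only carry a suitable harmonic metric near each point of $X-U$. For the invariance statement $U$ may be singular. In \S\ref{sec6} we show that the hypothesis at infinity cannot be dropped, even for an irreducible local system defined over $\Z$.

The idea of the proof is that $\bJ_r$ underlies a \emph{pure} variation of Hodge structure near $t=0$. So the decomposition theorem applies locally to $\bV\otimes t^*\bJ_r$, and this yields all the invariance statements without any theory of weights. They reduce c) to the case of a divisor, where the answer can be read off from nearby cycles. Sections~\ref{sec1} and~\ref{sec2} collect the results that we quote. The construction and the precise statements are in \S\ref{sec3}, and the proofs are in \S\ref{sec4} and \S\ref{sec5}.

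We add some remarks on earlier work. The local systems $\bJ_r$ are those of Beilinson's construction of nearby cycles \cite{Be}. When $X-U$ is a divisor, our complexes turn out to be the steps of the Jantzen filtration. The relation of that filtration to monodromy and weights is due to Beilinson and Bernstein \cite{BB}, following Gabber, and to Saito \cite{Sa90} for Hodge modules. See \cite{LY} for a recent $D$-module description, and \cite{Ka,EZ} for formulas in the normal crossing case. Replacing an ideal by the function $\sum f_iu_i$ is a familiar device, used for $V$-filtrations in \cite{Mu,CD}.

Results on the extreme weight related to \cite{PS} are in \cite{We,HS,WY}. For constant coefficients, weight filtrations on non-K\"ahler spaces were constructed in \cite{To,CG}. Part b) rests on Mochizuki's work \cite{Mo15,Mo22}, from which it follows quickly if $X$ is a good K\"ahler compactification. Hodge structures on the intersection cohomology of singular spaces are also obtained by $L^2$ methods in \cite{SZ}. Our argument for singular $X$ treats projectors as correspondences, in the spirit of \cite{dCM}.

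\section{Perverse sheaves}\label{sec1}

Sheaves have complex coefficients. Complex spaces are reduced, of pure dimension, and countable at infinity. A \emph{modification} is a proper bimeromorphic morphism. We use resolution of singularities as in \cite{BM}.

A \emph{generic local system} $\bV$ on a complex space $Y$ is a local system on a smooth dense Zariski-open subset $Y^\circ$. Its intersection complex $I_Y(\bV)$ is normalized so as to restrict to $\bV$ in degree $0$. Thus $I_Y(\bV)[\dim Y]$ is perverse and $IH^k(Y,\bV)=\bH^k(Y,I_Y(\bV))$. For the following facts see \cite{BBD,Be,KS}.

\begin{proprs}\label{perv}
A) Morphisms $I_Y(\bV)\to I_Y(\bV')$ correspond bijectively to morphisms $\bV\to\bV'$ over any dense Zariski-open set on which both are defined. Intersection complexes commute with external products, with finite surjective direct images between spaces of the same dimension, and with smooth pull-backs.

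B) Let $i$ be the inclusion of a Cartier divisor $\{g=0\}$ and $j$ that of its complement. On perverse sheaves $G$ on the complement which extend to $Y$, the functors $j_!$ and $Rj_*$ are exact. So is the perverse unipotent nearby cycle functor $\Psi_g$. If $N$ is the logarithm of the monodromy, there are functorial isomorphisms
\[
i^*j_{!*}G[-1]\cong\Ker(N|\Psi_gG),\qquad Rj_*G/j_{!*}G\cong\Coker(N|\Psi_gG).
\]
\end{proprs}

We realize $\bJ_r$ as the local system on $\C^*$ with fibre $\C[s]/(s^{r+1})$ and monodromy $e^s$. It is defined over $\Q$. Its intersection complex on $\C$ is the underived direct image, so
\begin{equation}\label{eqn:jordan}
R\Gamma(\C,I_\C(\bJ_r))=\C\, s^r,\quad\text{placed in degree }0 .
\end{equation}

\begin{dfn}\label{harm}
A generic local system $\bV$ is \emph{harmonic on $Y$} if it has a pluriharmonic metric which is tame and purely imaginary \cite{Mo07} on some (or any) embedded resolution of $(Y,Y-Y^\circ)$. It is \emph{locally harmonic on $Y$} if it is harmonic on a neighborhood of each point of $Y$.
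\end{dfn}

To recall these terms, write the Higgs field in boundary coordinates as $\sum_{i\le l}\theta_i\,dz_i/z_i+\sum_{i>l}\theta_i\,dz_i$. Tame means that the characteristic polynomials of the $\theta_i$ extend holomorphically over the boundary. Purely imaginary means that for $i\le l$ their roots on $z_i=0$ are purely imaginary.

Both notions in Definition~\ref{harm} are stable under tensor products, under shrinking $Y^\circ$, and under pull-back by a map for which the preimage of $Y^\circ$ is dense. Indeed, the new coefficients are linear combinations of commuting old ones, and the new residues are integral combinations of the old residues.

A polarizable complex variation of Hodge structure has nilpotent Higgs field, so it is harmonic on every $Y$, whatever its monodromy. A semisimple local system on a smooth quasi-projective variety is harmonic on every algebraic compactification, by the theorem of Jost--Zuo and Mochizuki \cite{Mo07}. Local harmonicity is an empty condition at points of $Y^\circ$. Finally, \emph{$\bJ_r$ is locally harmonic on $\C$}. For on $0<|t|<1$ it is the $r$-th symmetric power of the weight one variation of the elliptic curves $\C^*/t^\Z$.

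\begin{thm}[Sabbah, Mochizuki \cite{Sab,Mo07,Mo11}]\label{decomp}
Let $\pi:Y'\to Y$ be a projective morphism, $\ell$ the class of a relatively ample line bundle, and $\bV$ harmonic on $Y'$. Put $K=R\pi_*I_{Y'}(\bV)[\dim Y']$. Then $\ell^i:{}^pH^{-i}K\to{}^pH^iK$ is an isomorphism for $i\ge0$. Each ${}^pH^iK$ is locally a direct sum of perverse intersection complexes of closed analytic subspaces.
\end{thm}

These assertions are local on $Y$, so singular spaces are covered by embedding $Y$ locally in a manifold.

For a modification $\pi:Y'\to Y$, a \emph{splitting} is a pair of morphisms
\[
I_Y(\bV)\xrightarrow{\ a\ }R\pi_*I_{Y'}(\bV)\xrightarrow{\ b\ }I_Y(\bV)
\]
which are generically the identity. By Property~\ref{perv}.A we have $ba=\mathrm{id}$. For the same reason $a$ and $b$ are the identity over every open set over which $\pi$ is an isomorphism. We use the same letters for the induced maps in cohomology.

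\begin{prop}\label{split}
If $\bV$ is locally harmonic on $Y$, every modification $\pi:Y'\to Y$ admits a splitting.
\end{prop}

\begin{proof}
Shrink $Y^\circ$ so that $\pi$ is an isomorphism over it. Suppose first that $\pi$ is projective. Theorem~\ref{decomp} applies over small open subsets of $Y$, so the maps $\ell^i$ are isomorphisms. By Deligne's criterion \cite{De94}, $Q={}^pH^0K$ is a direct factor of $K$. Let $Q'$ be the largest subobject and $Q''$ the largest quotient of $Q$ supported on $Y-Y^\circ$. The map $Q'\to Q''$ is an isomorphism, since it is so locally. Hence $\Ker(Q\to Q'')$ is a direct factor of $Q$ with no subobject or quotient supported on $Y-Y^\circ$. It is therefore $I_Y(\bV)[\dim Y]$.

In general, exhaust $Y$ by relatively compact subanalytic open sets $Y_\nu$. Over $Y_\nu$, Hironaka's Chow lemma \cite{Hi} gives a modification $\sigma:Y''\to Y'$ with $\pi\sigma$ projective. Then $\sigma$ is projective too, and
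\[
a=R\pi_*(b_\sigma)\circ a_{\pi\sigma},\qquad b=b_{\pi\sigma}\circ R\pi_*(a_\sigma)
\]
is a splitting over $Y_\nu$. This settles the compact case.

The morphisms $a$ over $Y_\nu$ which are generically the identity form a non-empty finite dimensional affine space. An inverse sequence of such spaces has non-empty limit. Moreover $\bH^0(Y,C)\to\varprojlim\bH^0(Y_\nu,C)$ is onto for every bounded complex $C$. Taking $C=R\mathcal{H}om(I_Y(\bV),R\pi_*I_{Y'}(\bV))$ gives a global $a$. The same argument gives $b$.
\end{proof}

\begin{rmk}\label{real}
We need the projective case in a slightly wider setting. Here $\pi$ is a proper map of \emph{real} analytic spaces and $\ell\in H^2(Y')$. We assume that locally on $Y$ the data $(\pi,\ell,Y^\circ,\bV)$ are real analytically isomorphic to complex data as above. Use subanalytically constructible complexes with the perversity $-\lfloor\dim_\R/2\rfloor$, see \cite[2.1]{BBD} and \cite[Ch.~X]{KS}. This $t$-structure is of a local nature, and in each complex chart it induces the usual one on complex constructible complexes. So $I_Y(\bV)$ is defined, and the first paragraph of the proof applies unchanged.
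\end{rmk}

\section{Mixed twistor and Hodge modules}\label{sec2}

This section is used only in \S\ref{sec5}. To allow arbitrary monodromy we work with mixed twistor $D$-modules on a complex manifold $M$ \cite{Mo15}. These are filtered objects $(T,W)$ in Sabbah's abelian category of $\mathcal R$-triples \cite{Sab}, and they depend on a parameter $\lambda$. We only use regular ones of purely imaginary type. Setting $\lambda=1$ and taking the de Rham complex gives an exact functor $\per$ to perverse sheaves. We write $H^i(M,T)$ for the $i$-th direct image of the triple $T$ under the map to a point.

\begin{proprs}\label{props}
A) \cite{Mo07,Mo11,Mo15} Morphisms are strict for $W$, and $\Gr^W_wT$ is polarizable and pure of weight $w$. Let $\bV$ be harmonic on an irreducible subspace $S\subset M$, with a chosen metric and an assigned weight $n$. It extends uniquely to a polarizable pure module $T_S(\bV)$ of weight $n+\dim S$ with strict support $S$, and $\per T_S(\bV)=I_S(\bV)[\dim S]$. Every polarizable pure module is a locally finite direct sum of such modules.

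B) \cite[Ch.~4 and 11]{Mo15} Let $D\subset M$ be a hypersurface, $j$ the inclusion of its complement, and $T=T_M(\bV)$ of weight $w$. There is a mixed module $T[*D]\supset T$ lifting $Rj_*j^*\per T$. Where $D=\{g=0\}$, the second isomorphism of Property~\ref{perv}.B lifts to
\[
T[*D]/T\cong\Coker\bigl(N:\Psi_gT\to\Psi_gT(-1)\bigr).
\]
The weight filtration of $\Psi_gT(-1)$ is the monodromy filtration of $N$ centered at $w+1$.

C) \cite{Sab,Mo07,Mo15} Let $f:M'\to M$ be projective, and $T'$ polarizable and pure of weight $w$. The direct images $f^i_\dagger T'$ lift ${}^pR^if_*\per T'$. They are polarizable and pure of weight $w+i$, and they satisfy the relative hard Lefschetz theorem. The functors $f^i_\dagger$ commute with localization along a hypersurface and its preimage. For $M$ compact there is a Leray spectral sequence of triples $H^p(M,f^q_\dagger T')\Rightarrow H^{p+q}(M',T')$, also for mixed $T'$. It lifts the perverse Leray spectral sequence.

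D) \cite{Mo22} Let $M$ be compact K\"ahler and $T$ polarizable and pure of weight $w$. Then $H^i(M,T)$ is a pure twistor structure of weight $w+i$.
\end{proprs}

\begin{rmk}\label{hodge}
Let $\bV$ be a polarizable complex variation of Hodge structure on the complement of a simple normal crossing divisor in $M$. The modules making up $T_M(\bV)$ are then Rees modules \cite[\S1.2]{Mo22}. They are equivariant for the action of $\C^*$ on $\lambda$, and their pairing is equivariant for the unit circle. The localizations and nearby cycles are built from the canonical $V$-filtrations, which are preserved by this action. So they inherit the equivariance. So do weight filtrations, direct images, Leray filtrations and decompositions by strict support.

An equivariant mixed twistor structure is the same as a complex mixed Hodge structure \cite[\S1]{Si}. Hence, for such $\bV$, the twistor structures obtained below are Hodge structures, and the natural maps between them are morphisms of Hodge structures. If $M$ is compact K\"ahler, the resulting structure on $IH^k(M,\bV)$ is the one given by $L^2$ harmonic forms for a metric of Poincar\'e type \cite{CKS,KK,Mo22}.
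\end{rmk}

\section{Defining pairs and the main theorem}\label{sec3}

In this section and the next, $X$ is any complex space of dimension $d$, and $j:U\into X$ is a dense Zariski-open subset with complement $Z$. Let $\bV$ be a generic local system on $X$. If $U$ is smooth and $\bV$ is defined on all of $U$, then $IH^k(U,\bV)=H^k(U,\bV)$. Let $\cA_X$ be the sheaf of complex valued real analytic functions on $X$.

\begin{dfn}
A \emph{defining pair} $(E,t)$ for $Z$ consists of a real analytic complex vector bundle $p:E\to X$ and a real analytic function $t:E\to\C$ which is $\C$-linear on the fibres. We require that $t$ map the sheaf of real analytic sections of $E$ onto $\II\cdot\cA_X$, for some coherent ideal $\II\subset\OO_X$ with zero set $Z$.
\end{dfn}

If $E$ is holomorphic, any holomorphic section of $E^\vee$ with zero set $Z$ gives a defining pair. In particular, an effective Cartier divisor $D$ with support $Z$ gives a pair $(L_D,t_D)$, where $L_D$ is the total space of $\OO_X(-D)$. In terms of a local equation $g$ for $D$, we have $L_D=X\times\C$ and $t_D(x,u)=g(x)u$.

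\begin{lemma}\label{pairs}
{\rm 1)} Locally on $X$, every defining pair is real analytically isomorphic to a holomorphic one.

{\rm 2)} If $X$ is compact, every coherent ideal with zero set $Z$ comes from a defining pair with $E=X\times\C^m$.
\end{lemma}

\begin{proof}
1) The ring $\cA_{X,x}$ is local. Choose $g_1,\dots,g_c\in\II_x$ generating $\II_x\cA_{X,x}$ minimally, and sections $e_i$ of $E$ with $t(e_i)=g_i$. By minimality the $e_i(x)$ are independent. Complete the $e_i$ to a frame. After subtracting combinations of $e_1,\dots,e_c$, the new vectors are killed by $t$. In this frame $t=\sum_{i\le c}g_iu_i$.

2) Let $\overline X$ be the conjugate space. Near the diagonal of $X\times\overline X$, patch the local functions $|z-\bar w|^2$ by a partition of unity. The result is non-negative, vanishes exactly on the diagonal, and is strictly plurisubharmonic near it. So the diagonal has a Stein neighborhood \cite{Gr58,Na}. By Theorem~A, finitely many sections generate $\mathrm{pr}_1^*\II$ along the diagonal. Let $f_i$ be their restrictions to the diagonal, and put $t=\sum f_iu_i$.
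\end{proof}

\begin{constr}\label{constr}
Let $(E,t)$ be a defining pair. On the dense open subset $p^{-1}(X^\circ)\cap\{t\ne0\}$ of $E$ consider the local system $\bV_r=p^*\bV\otimes t^*\bJ_r$. Put
\[
I^r(E,t)=Rp_*I_E(\bV_r).
\]
Over $U$, the map $(p,t):E|_U\to U\times\C$ is a surjection of vector bundles, and $I_E(\bV_r)$ is the pull-back of $I_U(\bV)\boxtimes I_\C(\bJ_r)$. So \eqref{eqn:jordan} identifies $I^r(E,t)|_U$ with $I_U(\bV)$. We obtain a restriction map
\[
IH^k(E,\bV_r)=\bH^k(X,I^r(E,t))\longrightarrow IH^k(U,\bV),
\]
whose image we call $P_r(E,t)$. Multiplication by $s$ maps $\bJ_r$ to $\bJ_{r+1}$ and $s^r$ to $s^{r+1}$. Hence $P_r(E,t)\subset P_{r+1}(E,t)$.
\end{constr}

The subspaces $P_r(E,t)$ are defined over any subfield of $\C$ over which $\bV$ is defined. If $\bV$ is locally harmonic on $X$, then $\bV_r$ is locally harmonic in every holomorphic chart of $E$.

A \emph{model} of $X$ is a modification $X'\to X$ which is an isomorphism over $U$. Two spaces containing $U$ are \emph{bimeromorphically equivalent} if they have a common model. Some model always carries a defining pair, for instance the blow-up of $Z$.

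\begin{thm}\label{main1}
Let $\bV$ be locally harmonic on $X$.

{\rm a)} The subspace $P_r(E,t)\subset IH^k(U,\bV)$ is the same for all defining pairs on all models of $X$. Call it $P_r$. Then $P_0$ is the image of $IH^k(X,\bV)$. Bimeromorphically equivalent spaces on which $\bV$ is locally harmonic give the same $P_r$.

{\rm b)} Suppose that $U$ is smooth and that $\bV$ is defined on $U$. Then:
\begin{itemize}
\item $P_r=H^k(U,\bV)$ for $r\ge d\cdot\rk\bV$;
\item if $f:X_1\to X$ is holomorphic and maps a smooth dense Zariski-open subset $U_1$ into $U$, then $f^*P_rH^k(U,\bV)\subset P_rH^k(U_1,f^*\bV)$;
\item if $\bV'$ is a second such local system on $U$, then
\[
P_rH^k(U,\bV)\cup P_{r'}H^{k'}(U,\bV')\subset P_{r+r'}H^{k+k'}(U,\bV\otimes\bV').
\]
\end{itemize}
\end{thm}

\begin{thm}\label{main2}
Let $X$ be compact, irreducible and in class $\CC$. Let $U$ be smooth, and let $\bV$ be a polarizable complex variation of Hodge structure of weight $n$ on $U$.

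{\rm a)} $H^k(U,\bV)$ has a complex mixed Hodge structure which depends only on the bimeromorphic class of $X$. It satisfies $W_{k+n-1}=0$ and $W_{k+n+r}=P_r$ for $r\ge0$.

{\rm b)} $IH^k(X,\bV)$ has a canonical pure complex Hodge structure of weight $k+n$, and $IH^k(X,\bV)\to H^k(U,\bV)$ is a morphism of mixed Hodge structures.
\end{thm}

Together with Lemma~\ref{pairs}, these two theorems give the one in the Introduction.

\section{Proof of Theorem~\ref{main1}}\label{sec4}

We begin with the case of a divisor. Let $D$ be an effective Cartier divisor with support $Z$, and put
\[
G=I_U(\bV)[d],\qquad J_r(D)=I^r(L_D,t_D)[d].
\]
For a local equation $g$ of $D$, put $G^{(r)}=G\otimes g^*\bJ_r$. We identify $G$ with $s^rG^{(r)}$, and so $Rj_*G$ with a subobject of $Rj_*G^{(r)}$.

\begin{lemma}\label{jantzen}
For any $\bV$, the adjunction morphism $J_r(D)\to Rj_*G$ is an injection of perverse sheaves. Locally on $X$,
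\begin{equation}\label{eqn:jantzen}
J_r(D)=Rj_*G\cap j_{!*}G^{(r)}\quad\text{inside }Rj_*G^{(r)} .
\end{equation}
Moreover $J_r(D)/j_{!*}G$ is the image of $\Ker N^r$ in $\Coker(N|\Psi_gG)$.
\end{lemma}

\begin{proof}
We may assume that $L_D=X\times\C$ and $t=gu$. Let $Q=I_{L_D}(\bV_r)[d+1]$, and let $i_0$ be the zero section. The complex $Q$ is conic for the action of $\R_{>0}$ on $u$, so $Rp_*Q=i_0^*Q$ by \cite[3.7.5]{KS}. It is also the intermediate extension of its restriction to $u\ne0$. So Property~\ref{perv}.B gives
\[
J_r(D)=i_0^*Q[-1]=\Ker(N|\Psi_uQ).
\]
Pull $\bV_r$ back under the covering $(x,v)\mapsto(x,e^v)$. It becomes the pull-back of $\bV\otimes g^*\bJ_r$ from $X$, with the deck transformation acting by $e^s$. Therefore $\Psi_uQ=j_{!*}G^{(r)}$, with $N=s$. The kernel of $s$ on $Rj_*G^{(r)}$ is $Rj_*G$. This proves \eqref{eqn:jantzen}. The resulting inclusion in $Rj_*G$ is the adjunction morphism, because it is the identity over $U$.

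By \eqref{eqn:jantzen}, $J_r(D)/j_{!*}G$ is the kernel of
\[
Rj_*G/j_{!*}G\longrightarrow Rj_*G^{(r)}/j_{!*}G^{(r)} .
\]
Put $\Psi=\Psi_gG$. Then $\Psi_gG^{(r)}=\Psi\otimes\C[s]/(s^{r+1})$, and the logarithm of its monodromy is $N+s$. The cokernel of $N+s$ is $\Psi/N^{r+1}\Psi$, on which $s$ acts as $-N$. So the displayed map is $(-N)^r:\Psi/N\Psi\to\Psi/N^{r+1}\Psi$. Its kernel is $(\Ker N^r+N\Psi)/N\Psi$.
\end{proof}

\begin{lemma}\label{mult}
If $\bV$ is locally harmonic, the subobject $J_r(D)\subset Rj_*G$ depends only on the support of $D$.
\end{lemma}

\begin{proof}
The question is local, so we write $J_r(g)$ for $J_r(\mathrm{div}\,g)$. To prove an inclusion $J_r(g)\subset J_r(g')$, it suffices by adjunction to give a morphism $J_r(g)\to J_r(g')$ which is a non-zero scalar over $U$.

Suppose first that $g'=gh$ has the same zero set as $g$. The map
\[
\mu:X\times\C\to X\times\C,\qquad (x,u')\mapsto(x,h(x)u')
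\]
pulls $gu$ back to $g'u'$, and it is an isomorphism over $U$. It is the restriction of the blow-up of the ideal $(h,u)$ to the chart where $h$ generates this ideal. Take the morphism $a$ of Proposition~\ref{split} for this blow-up and the local system $\bV_r$, and restrict to the chart. We obtain $I_{X\times\C}(\bV_r)\to R\mu_*I_{X\times\C}(\mu^*\bV_r)$. Applying $Rp_*$ gives $J_r(g)\subset J_r(gh)$.

Next, the finite map $q(x,u)=(x,u^m)$ pulls $g^mu$ back to $(gu)^m$. The pull-back of $\bJ_r$ by the $m$-th power map is isomorphic to $\bJ_r$, and pulling back is bijective on invariant sections. So, for the local system $\bV_r$ attached to $g^m$, the unit $\bV_r\to q_*q^*\bV_r$ and Property~\ref{perv}.A give $J_r(g^m)\subset J_r(g)$.

If $g$ and $g'$ have the same zero set, then locally $g$ divides some $g'^m$. Hence $J_r(g)\subset J_r(g'^m)\subset J_r(g')$, and we conclude by symmetry.
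\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1} a)]
Let $(E,t)$ be a defining pair on a model $X'$, with ideal $\II$. Let $\pi:X_1\to X'$ be the blow-up of $\II$, and write $\II\OO_{X_1}=\OO_{X_1}(-D_1)$. By Lemma~\ref{pairs}, Remark~\ref{real} applies to $\pi^*E\to E$, to the local system $\bV_r$, and to the pull-back of $c_1(\OO_{X_1}(-D_1))$. The resulting splitting is the identity over $E|_U$. Hence $P_r(E,t)=P_r(\pi^*E,\pi^*t)$.

If $g$ is a local equation of $D_1$, then $\pi^*t/g$ is a nowhere vanishing linear form on $\pi^*E$. So $\pi^*t=t_{D_1}\circ\tau$ for a surjection of vector bundles $\tau:\pi^*E\to L_{D_1}$. The intersection complex on $\pi^*E$ is the pull-back of the one on $L_{D_1}$, and $R\tau_*\tau^*=\mathrm{id}$. Thus
\[
P_r(E,t)=P_r(L_{D_1},t_{D_1}).
\]

It remains to compare two models $X_1,X_2$ with boundary divisors $D_1,D_2$. Let $X_3$ be the closure of $U$ in $X_1\times_XX_2$, and $D_i'$ the pull-back of $D_i$ to $X_3$. The map $L_{D_i'}\to L_{D_i}$ is a modification and an isomorphism over $U$. By Proposition~\ref{split}, $D_i$ and $D_i'$ give the same $P_r$. By Lemma~\ref{mult}, so do $D_1'$ and $D_2'$.

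Finally $I^0(E,t)=I_{X'}(\bV)$. By Proposition~\ref{split}, $IH^k(X',\bV)$ and $IH^k(X,\bV)$ have the same image in $IH^k(U,\bV)$. This identifies $P_0$. The last assertion follows by computing on a common model.
\end{proof}

For part b) we need two more lemmas.

\begin{lemma}\label{product}
For $i=1,2$, let $(X_i,D_i,\bV_i)$ be as in Lemma~\ref{jantzen}. Put $D=D_1\times X_2+X_1\times D_2$ and $\bV=\bV_1\boxtimes\bV_2$. Then
\[
J_{r_1}(D_1)\boxtimes J_{r_2}(D_2)\subset J_{r_1+r_2}(D).
\]
\end{lemma}

\begin{proof}
We work locally, with $g=g_1g_2$ and $r=r_1+r_2$. Let $Q_i\subset j_!G_i^{(r)}$ be the preimage of $Rj_*(s^{r_i}G_i^{(r)})$. Taking the coefficient of $s^{r_i}$ gives a morphism $c_i:Q_i\to Rj_*G_i$. Since $j_!G_i^{(r)}\to j_!G_i^{(r_i)}$ is onto, \eqref{eqn:jantzen} shows that the image of $c_i$ is $J_{r_i}(D_i)$.

Multiplication in $\C[s]/(s^{r+1})$ defines a morphism $g_1^*\bJ_r\boxtimes g_2^*\bJ_r\to g^*\bJ_r$, and hence morphisms
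\[
Q_1\boxtimes Q_2\longrightarrow j_!G^{(r)}\longrightarrow Rj_*G^{(r)} .
\]
The composite equals $s^r(c_1\boxtimes c_2)$. Indeed, by adjunction this can be checked on the complement of $D$, where it is clear. So the image of $c_1\boxtimes c_2$ lies in $Rj_*G\cap j_{!*}G^{(r)}$.
\end{proof}

\begin{lemma}\label{restrict}
In the situation of Theorem~\ref{main1} {\rm b)}, let $S\subset U$ be a closed submanifold whose closure $\overline S$ in $X$ is analytic. Then restriction maps $P_rH^k(U,\bV)$ into $P_rH^k(S,\bV|_S)$.
\end{lemma}

\begin{proof}
By part a) we may pass to an embedded resolution. So we may assume that $X$ and $\overline S$ are smooth, that $D=X-U$ has normal crossings, and that $\overline S$ is transversal to all strata of $D$. Locally along $\overline S$, the data $(X,D,\bV)$ are then the product of their restriction to $\overline S$ with a polydisk. Hence the restriction of $I_{L_D}(\bV_r)$ to $L_D|_{\overline S}$ is the intersection complex of $(\bV|_S)_r$. The lemma follows.
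\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1} b)]
By Lemma~\ref{product}, the external product maps $P_r\times P_{r'}$ into $P_{r+r'}$. Restricting to the diagonal gives the assertion on cup products. Next, $1\in P_0H^0(U_1,\C)$, and $f^*\alpha$ is the restriction of $1\times\alpha$ to the graph of $f$ in $U_1\times U$. This gives the assertion on pull-backs.

For the first assertion we may assume that $X$ is smooth and $D$ has normal crossings. It suffices to show $J_r(D)=Rj_*G$ on a coordinate polydisk. If $\bV$ has rank one, it is an external product of local systems on disks and punctured disks. For each factor $N=0$, so $J_1$ is everything by Lemma~\ref{jantzen}. By Lemma~\ref{product}, $J_d(D)=Rj_*G$. This says that $\Psi=\Ker N^d+N\Psi$. So $N^d\Psi=N^{d+1}\Psi$, and $N^d=0$ by nilpotency.

A general $\bV$ is locally a successive extension of local systems of rank one, because the local fundamental group is abelian. Since $\Psi_g$ is exact, $N^{d\cdot\rk\bV}=0$. Now apply Lemma~\ref{jantzen} again.
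\end{proof}

\section{Proof of Theorem~\ref{main2}}\label{sec5}

Class $\CC$ is stable under modifications and under passing to closed subspaces \cite{Fu}. An irreducible space $S$ in class $\CC$ has a modification $S_1$ which is a K\"ahler manifold \cite{Va}. By the Chow lemma and resolution, $S_1$ and any finitely many other modifications of $S$ are dominated by a manifold projective over $S$. That manifold is projective over each of them, and so it is K\"ahler.

\begin{lemma}\label{classC}
Let $M$ be a compact manifold in class $\CC$, and $T$ a mixed module on $M$. Then $H^i(M,T)$ is a mixed twistor structure whose step $W_{w+i}$ is the image of $H^i(M,W_wT)$. Its fibre at $\lambda=1$ is $\bH^i(M,\per T)$, filtered by the images of the $\bH^i(M,\per W_wT)$.
\end{lemma}

\begin{proof}
Let first $T=T_S(\bV)$, of weight $w$; compare \cite[\S2]{PS}. Choose a projective modification $S'\to S$ with $S'$ a K\"ahler manifold. Let $f:S'\to M$ be the induced map and $T'=T_{S'}(\bV)$. Then $T$ is a direct factor of $f^0_\dagger T'$. By the relative hard Lefschetz theorem, the Leray spectral sequence degenerates and the filtration on its abutment splits. This is Deligne's argument \cite{De94}, which is valid in any abelian category. So $H^i(M,T)$ is a direct factor of $H^i(S',T')$. It is pure of weight $w+i$ by Property~\ref{props}.D.

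For mixed $T$, it follows that the term $E_1^{p,q}=H^{p+q}(M,\Gr^W_{-p}T)$ of the weight spectral sequence is pure of weight $q$. So is $E_2^{p,q}$. The higher differentials vanish, since a pure twistor structure has no non-zero morphism to one of lower weight. This proves the first assertion. All the cohomology modules and their graded pieces are therefore locally free in $\lambda$. So setting $\lambda=1$ commutes with taking cohomology and with taking these images.
\end{proof}

\begin{prop}\label{weights}
Let $M$ be a compact connected manifold of dimension $d$ in class $\CC$, and $D$ a hypersurface. Let $\bV$ be harmonic on $M$, of weight $n$. Then $IH^k(M,\bV)\to IH^k(M-D,\bV)$ underlies a morphism of mixed twistor structures. On the target, $W_{k+n-1}=0$ and $W_{k+n+r}=P_r$ for $r\ge0$.
\end{prop}

\begin{proof}
Put $T=T_M(\bV)$ and $w=n+d$. The morphism is induced by $T\to T[*D]$. By Property~\ref{props}.B, locally
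\[
W_{w+r}\bigl(\Psi_gT(-1)\bigr)=\sum_{c\ge0}\Ker N^{r+c}\cap\im N^c ,
\]
where $\Ker N^m=0$ for $m\le0$. The image of this in $\Coker N$ is the image of $\Ker N^r$. So $T[*D]$ has weights $\ge w$, and Lemma~\ref{jantzen} gives
\[
\per W_{w+r}\bigl(T[*D]\bigr)=J_r(D)\qquad(r\ge0).
\]
Now apply Lemma~\ref{classC} with $i=k-d$.
\end{proof}

From now on $\bV$ is a polarizable complex variation of Hodge structure, and we use Remark~\ref{hodge} freely. A compactification is \emph{good} if it is smooth with simple normal crossing boundary.

\begin{proof}[Proof of Theorem~\ref{main2} a)]
Apply Proposition~\ref{weights} to a good model of $X$. This gives a mixed Hodge structure on $H^k(U,\bV)$. By Theorem~\ref{main1}, its weight filtration is $P$, computed from any defining pair on any model.

Let $(X_1,D_1)$ and $(X_2,D_2)$ be good models. By the Chow lemma \cite{Hi} and resolution, there is a good model $X_3$ which is projective over $X_1$ and dominates $X_2$. Likewise there is a good model $X_4$ which is projective over $X_2$ and dominates $X_3$. Then $X_4$ is projective over $X_3$, hence over both $X_1$ and $X_2$.

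So we may assume that there is a projective morphism of models $\pi:X_1\to X_2$. Put $T_i=T_{X_i}(\bV)$. Apart from the factor $T_2$ of $\pi^0_\dagger T_1$, all factors of the $\pi^q_\dagger T_1$ are supported on $D_2$. By Property~\ref{props}.C, $\pi^q_\dagger(T_1[*D_1])$ is therefore $T_2[*D_2]$ for $q=0$, and zero otherwise. The Leray spectral sequence now identifies the Hodge filtrations coming from $X_1$ and $X_2$. The weight filtrations agree because both are $P$.
\end{proof}

For b) we construct the Hodge structure on $IH^k(X,\bV)$ without using modules on singular spaces. Let $\rho:M'\to M$ be a projective modification of compact $d$-dimensional manifolds in class $\CC$. Suppose that on each of them $\bV$ is defined outside a simple normal crossing divisor. Put
\[
\mathsf L=\im\Bigl(\bH^{k-d}\bigl(M,{}^p\tau_{\le0}(R\rho_*I_{M'}(\bV)[d])\bigr)\to IH^k(M',\bV)\Bigr).
\]

\begin{lemma}\label{leray}
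{\rm 1)} $\mathsf L$ is a Hodge substructure. For every splitting $(a,b)$, it contains the image of $a$, and $b:\mathsf L\to IH^k(M,\bV)$ is a surjective morphism of Hodge structures.

{\rm 2)} For every dense Zariski-open subset $O\subset M$, the kernel of $IH^k(M,\bV)\to IH^k(O,\bV)$ is a Hodge substructure.
\end{lemma}

\begin{proof}
1) The space $\mathsf L$ is a step of the Leray filtration, so it is a Hodge substructure by Property~\ref{props}.C. The morphism $a[d]$ factors through ${}^p\tau_{\le0}$. On ${}^p\tau_{\le0}$ the morphism $b[d]$ factors through ${}^pH^0$. There it is the canonical projection onto the factor with strict support $M$. This projection lifts to $\rho^0_\dagger T_{M'}(\bV)\to T_M(\bV)$.

2) Choose $\rho$ so that it is an isomorphism over $O$ and $M'-O$ is a divisor. By Proposition~\ref{weights}, the kernel $\mathsf K$ of $IH^k(M',\bV)\to IH^k(O,\bV)$ is a Hodge substructure. Since $a$ and $b$ are the identity over $O$, the kernel in question is $b(\mathsf L\cap\mathsf K)$.
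\end{proof}

A \emph{K\"ahler resolution} of $X$ is a projective modification $\pi:Y\to X$ such that $Y$ is a good K\"ahler compactification of $\pi^{-1}(U)$. It need not be an isomorphism over $U$.

\begin{prop}\label{IH}
There are unique Hodge structures of weight $k+n$ on the groups $IH^k(X,\bV)$ with the following property. Every K\"ahler resolution has a splitting for which $a$ and $b$ induce morphisms of Hodge structures. If $X$ is good, these are the structures of Lemma~\ref{classC}.
\end{prop}

\begin{proof}
We may assume $d>0$. Fix a K\"ahler resolution $\pi:Y\to X$, and put $K=R\pi_*I_Y(\bV)$. Let $B=\End(K)$, a finite dimensional algebra. Let $A$ be its image in $\bigoplus_k\End IH^k(Y,\bV)$.

We first show that $A$ is a Hodge substructure. By \cite[\S\S3.1, 3.4]{KS} we have $B=\bH^0_\Delta(X\times X,\D K\boxtimes K)$, where $\Delta$ is the diagonal and $\D$ is Verdier duality. The action of $B$ on cohomology is the map forgetting supports, with values in
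\[
\bH^0(X\times X,\D K\boxtimes K)=IH^{2d}(Y\times Y,\bV^\vee\boxtimes\bV)=\bigoplus_k\End IH^k(Y,\bV).
\]
The last identification is given by the K\"unneth formula and Poincar\'e duality. It respects Hodge types up to a Tate twist, as one sees on $L^2$ harmonic forms. So $A$ is the kernel of restriction to the complement of $Y\times_XY$ in $Y\times Y$, and Lemma~\ref{leray} applies. Let $z\in S^1$ act by $z^p$ on classes of type $(p,q)$. We have shown that conjugation by this circle preserves $A$.

Choose a splitting $(a,b)$ and put $e=ab\in B$. The factor of $K$ cut out by $1-e$ vanishes generically. So $eB(1-e)Be=0$ by Property~\ref{perv}.A. Hence $eB(1-e)$ and $(1-e)Be$ lie in the radical of $B$, and $e$ is central modulo the radical. Its image $\bar e\in A$ is then central modulo $\rad A$. The class of $\bar e$ is fixed by the connected group $S^1$, because $A/\rad A$ has only finitely many central idempotents.

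The map $A^{S^1}\to(A/\rad A)^{S^1}$ is onto, by averaging, and its kernel is nilpotent. So there is an invariant idempotent $e'\in A$ congruent to $\bar e$. The element
\[
v=e'\bar e+(1-e')(1-\bar e)\in1+\rad A
\]
satisfies $v\bar ev^{-1}=e'$. Lift it to $\tilde v\in1+\rad B$. Let $c$ be the automorphism of $I_X(\bV)$ which agrees generically with $\tilde v$. Then $(\tilde vac^{-1},\,cb\tilde v^{-1})$ is a splitting. Its projector acts on cohomology as $e'$, which is a morphism of Hodge structures. We give $IH^k(X,\bV)$ the Hodge structure of the image of $e'$.

Suppose that splittings $(a,b)$ and $(a',b')$ of $\pi$ are compatible with two Hodge structures on $IH^k(X,\bV)$. Then $b'a=\mathrm{id}$ is a morphism from the first to the second, so the two coincide. If $X$ is good, this structure and that of Lemma~\ref{classC} are both the quotient structure of $\mathsf L$, by Lemma~\ref{leray}. So they coincide as well.

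Apply the last remark to a K\"ahler resolution $Y'\to Y$, and compose splittings. This shows that $Y$ and $Y'$ induce the same structure on $IH^k(X,\bV)$. Any two K\"ahler resolutions are dominated by a third, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2} b)]
Let $X_1$ be a good model of $X$, and $Y$ a K\"ahler resolution of both. Choose splittings $(a,b)$ for $Y\to X$ and $(a_1,b_1)$ for $Y\to X_1$ as in Proposition~\ref{IH}. All maps in
\[
IH^k(X,\bV)\xrightarrow{\ a\ }IH^k(Y,\bV)\xrightarrow{\ b_1\ }IH^k(X_1,\bV)\longrightarrow H^k(U,\bV)
\]
are morphisms of mixed Hodge structures. The morphism of complexes inducing $b_1a$ is generically the identity, hence the identity over $U$. So the composite is the restriction map.
\end{proof}

\begin{rmk}
Let $X$ be K\"ahler, and $\bV$ rational and quasi-unipotent at infinity, as in \cite{PS}. Properties~\ref{props} hold for Saito's mixed Hodge modules \cite{Sa88,Sa90}, see also \cite[\S2]{PS}. The proof of Proposition~\ref{weights} applies to them verbatim. So $W_{k+n+r}=P_r$ holds over $\Q$ for the mixed Hodge structure of \cite{PS}. For a semisimple local system on a smooth quasi-projective variety, Proposition~\ref{weights} and Theorem~\ref{main1} give the same formula for the weight filtration of Mochizuki's mixed twistor structure.
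\end{rmk}

\section{The hypothesis at infinity}\label{sec6}

The subspaces $P_r(E,t)$ make sense for every local system. We show that without a hypothesis at infinity, bimeromorphic invariance fails already for $r=0$.

Let $M$ be a compact connected manifold of even dimension $d\ge2$. Let $S\subset M$ be a closed connected submanifold of dimension $d/2$ with negative normal bundle. By \cite{Gr62} there is a modification $M\to X$ contracting $S$ to a point. So $M$ and $X$ are bimeromorphically equivalent compactifications of $U=M-S$.

\begin{lemma}\label{obstr}
Let $\bV$ be a local system on $M$. Suppose that $M$ and $X$ give the same $P_0$ in all degrees, both for $\bV$ and for $\bV^\vee$. Then the natural map $H^0(S,\bV)\to H_0(S,\bV)$ from invariants to coinvariants is onto.
\end{lemma}

\begin{proof}
Consider the Gysin and restriction maps
\[
H^0(S,\bV)\xrightarrow{\ \gamma\ }H^d(M,\bV)\xrightarrow{\ \rho\ }H^d(S,\bV)=H_0(S,\bV).
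\]
Since $X-U$ is a point, $IH^{d-1}(X,\bV^\vee)=H^{d-1}(U,\bV^\vee)$. So $H^{d-1}(M,\bV^\vee)\to H^{d-1}(U,\bV^\vee)$ is onto, and the Gysin map for $\bV^\vee$ is injective. By duality, $\rho$ is onto.

In degree $d$, the image of $IH^d(X,\bV)$ in $H^d(U,\bV)$ is that of $H^d_c(U,\bV)$. Hence $H^d(M,\bV)=\Ker\rho+\im\gamma$, and $\rho\gamma$ is onto. But $\rho\gamma$ is the natural map multiplied by the self-intersection number of $S$.
\end{proof}

\begin{exmple}
Let $S$ be an elliptic curve, $X$ a projective cone over $S$, and $M$ the blow-up of the vertex. Let $\bV$ be the pull-back of a non-trivial unipotent local system of rank two on $S$. It is self-dual, and the map from its invariants to its coinvariants is zero. So $X$ and $M$ give different $P_0$. Thus semisimplicity, which suffices for algebraic compactifications, cannot be omitted there.
\end{exmple}

\begin{exmple}
For general compact spaces, semisimplicity no longer suffices. By \cite{Lu} there is a cocompact lattice $\Gamma\subset SL_2(\C)$ with a non-abelian free quotient. So there is a surjection $\chi:\Gamma\to SL_2(\Z)$. Choose $\gamma_0\in\Gamma$ with $\chi(\gamma_0)$ unipotent and $\ne1$. Let $S=\C^3/\Lambda$ be an abelian threefold, and $\varphi:\Lambda\to\langle\gamma_0\rangle$ a surjection. Put
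\[
M_0=\bigl(\C^3\times SL_2(\C)\bigr)/(\Lambda\times\Gamma),\qquad(l,\gamma)\cdot(z,h)=(z+l,\ \varphi(l)\,h\,\gamma^{-1}).
\]
This is a bundle over $S$ with compact fibre $SL_2(\C)/\Gamma$, and $\pi_1(M_0)=\Lambda\times\Gamma$. The image of $\C^3\times\{1\}$ is a section, which we identify with $S$. Its fundamental group is the graph of $\varphi$.

The representation $\chi$ defines an irreducible self-dual local system $\bV$ of rank two on $M_0$, defined over $\Z$. Its monodromy group on $S$ is generated by $\chi(\gamma_0)$. Let $M$ be the blow-up of $M_0$ along a smooth, sufficiently ample divisor $H$ of $S$. The strict transform of $S$ is isomorphic to $S$, and its normal bundle $N_{S/M_0}(-H)$ is negative. The pull-back of $\bV$ to $U=M-S$ is still irreducible. By Lemma~\ref{obstr}, the compactifications $M$ and $X$ give different $P_0$, in degree $5$ or $6$.
\end{exmple}

\end{document}
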